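\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\nm}[2]{\lVert #1\rVert_{#2}}

\begin{document}
\title[Two-dimensional MHD system with zero dissipation]{A short proof of global regularity for the two-dimensional magnetohydrodynamics system with zero dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yamazaki proved that solutions of the two-dimensional magnetohydrodynamics system with no dissipation and with magnetic diffusion $\Lambda^{2\beta}$, $\beta>\frac32$, are regular for all time. We give a short, self-contained proof. One linear Gronwall inequality leads from the energy identity directly to a bound on the maximum of the vorticity. The $H^1$-estimate with which earlier proofs begin is not needed, nor is the equation for the current. With a change of one norm, the same argument covers all $\beta>1$, with or without fractional dissipation.
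\end{abstract}

\maketitle

\section{Introduction and statement of results}

This note concerns the generalized magnetohydrodynamics (MHD) system on $\mathbb{R}^2$,
\begin{equation}\label{mhd}
\begin{cases}
\partial_t u+(u\cdot\nabla)u-(b\cdot\nabla)b+\nabla\pi+\nu\Lambda^{2\alpha}u=0,\\
\partial_t b+(u\cdot\nabla)b-(b\cdot\nabla)u+\eta\Lambda^{2\beta}b=0,\\
\nabla\cdot u=\nabla\cdot b=0,\qquad (u,b)|_{t=0}=(u_0,b_0).
\end{cases}
\end{equation}
The unknowns are the velocity $u$, the magnetic field $b$ and the pressure $\pi$. The coefficients $\nu\geq0$ and $\eta>0$ are constant, and $\Lambda^\gamma$ is the Fourier multiplier with symbol $|\xi|^\gamma$. We write $w=\partial_1u_2-\partial_2u_1$ for the vorticity and $j=\partial_1b_2-\partial_2b_1$ for the current.

Suppose that $\nu=0$. For $\beta=1$, Cao and Wu \cite{CW} and Lei and Zhou \cite{LZ} obtained a global $H^1$-bound; to our knowledge, global regularity in this case is still open. Tran, Yu and Zhai \cite{TYZ} proved global regularity for $\beta>2$. The range $\beta>\frac32$ is due to Yamazaki \cite{Ya} and, independently, to Jiu and Zhao \cite{JZ1} and to Yuan and Bai \cite{YB}. Cao, Wu and Yuan \cite{CWY} and Jiu and Zhao \cite{JZ2} then reached $\beta>1$. Later work treats directional diffusion \cite{DLW} and diffusion only logarithmically stronger than the Laplacian \cite{Ag,Ye}.

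The proofs in \cite{CWY,DLW,JZ1,JZ2,Ya,Ye,YB} share one plan. They first derive the $H^1$-bound from the coupled equations for $w$ and $j$. They then improve the regularity of $b$, in one or more further stages, until $\nabla j$ is controlled in $L^\infty$.

Our observation is that no intermediate bound is required. Consider the two nonlinear terms in the equation for $b$. The term $(b\cdot\nabla)u$ is linear in $\nabla u$, and the energy already bounds its coefficient $b$ in $L^2_tL^\infty_x$. The term $(u\cdot\nabla)b$ is of lower order than $\nabla^2b$, and the energy already bounds its coefficient $u$ in $L^\infty_tL^2_x$. As a result, $\int_0^t\nm{\nabla^2b}{L^\infty}^2d\tau$ satisfies a closed linear inequality. This gives a new proof of the main theorem of \cite{Ya}.

\begin{theorem}\label{main}
Let $\nu=0$, $\eta>0$, $\beta>\frac32$ and $s\geq1+2\beta$. For all divergence-free $u_0,b_0\in H^s(\mathbb{R}^2)$, the system \eqref{mhd} has a unique global solution with
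\[
u,b\in C([0,\infty);H^s(\mathbb{R}^2)),\qquad b\in L^2([0,T];H^{s+\beta}(\mathbb{R}^2))\quad\text{for every }T<\infty.
\]
\end{theorem}

Measuring the nonlinearity in a H\"older norm instead of $L^2$, we also obtain the following.

\begin{theorem}\label{second}
Let $\nu\geq0$, $\eta>0$, $\alpha\in(0,1)$, $\beta>1$ and $s\geq1+2\beta$. Then the conclusion of Theorem \ref{main} holds. If $\nu>0$, then also $u\in L^2([0,T];H^{s+\alpha}(\mathbb{R}^2))$ for every $T<\infty$.
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item The shortest earlier proof for $\beta>\frac32$ that we know is in \cite[\S\S2.1--2.2]{YB}. It proves the $H^1$-bound, using the equation for $j$, the $L^4$-boundedness of Riesz transforms and a fractional Gagliardo--Nirenberg inequality. It next estimates $\partial_tb$, then $\Lambda^{2\beta}b$, then $\nm{w}{L^\infty}$, and finally quotes the blow-up criterion of \cite{CKS}. Proposition \ref{key} replaces everything before that quotation and uses none of those three tools. The rest of our proof of Theorem \ref{main} is the classical local theory and the argument of Beale, Kato and Majda \cite{BKM}. We prove both, without Calder\'on--Zygmund theory, Littlewood--Paley theory or the Kato--Ponce inequality.

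\item The idea of combining Duhamel's formula and Young's inequality in time with the transport estimate for $w$ is not ours. It appears in \cite{JZ2}, which builds on \cite{Fan}, and in \cite{DLW,Ye}. These are the closest earlier arguments. The first inequality of Lemma \ref{holder}, and the use of Plancherel's theorem for the kernel in Section 4, also appear in \cite{Ye}. In \cite{DLW,JZ2,Ye} the loop is closed only after the $H^1$-bound and further bounds on $b$ and its first derivatives have been proved. What is new here is that it closes from the energy alone.

\item Theorem \ref{second} contains \cite[Theorem 1.2]{Ya}, which assumes $\nu>0$, $\alpha\in(0,\frac12)$, $\beta\in(\frac54,\frac32]$ and $\alpha+2\beta>3$. We claim no novelty for its range; see \cite{CWY,Fan,JZ2}.

\item In \cite{Ya} the integrability of $b$ is written as $L^2([0,\infty);H^{s+\beta})$. What is proved there is integrability on bounded time intervals, and the statement has to be read in this way. Indeed, let $u_0=0$ and $\hat b_0(\xi)=i(-\xi_2,\xi_1)|\xi|^{-1}\mathbf{1}_{|\xi|\leq1}$. Then $b=e^{-\eta t\Lambda^{2\beta}}b_0$ has a radial stream function, so $(b\cdot\nabla)b$ is a gradient and $(0,b)$ solves \eqref{mhd}. However, $\int_0^\infty\nm{b}{L^2}^2dt=c\int_{|\xi|\leq1}|\xi|^{-2\beta}d\xi=\infty$.
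\end{enumerate}
\end{remark}

Section 2 fixes notation and states three standard lemmas, whose proofs are in the Appendix. Sections 3 and 4 prove the two theorems.

\section{Preliminary}

Throughout, the parameters are as in Theorem \ref{second}; when $\nu=0$ the value of $\alpha$ is irrelevant. In particular $s>3$, so functions in $H^s$ have bounded continuous derivatives up to order two. From now on $\nm{\cdot}{p}$ is the norm of $L^p(\mathbb{R}^2)$.

For pairs of vector fields $U=(u,b)$ and $V=(v,h)$, put
\begin{gather*}
LU=(\nu\Lambda^{2\alpha}u,\ \eta\Lambda^{2\beta}b),\\
B(U,V)=\big((u\cdot\nabla)v-(b\cdot\nabla)h,\ (u\cdot\nabla)h-(b\cdot\nabla)v\big).
\end{gather*}
Let $P$ be the orthogonal projection onto pairs of divergence-free fields. If $U$ is divergence-free, so is the second component of $B(U,U)$. Hence \eqref{mhd} is equivalent to
\begin{equation}\label{abstract}
\partial_tU+LU+PB(U,U)=0,\qquad U=PU,\qquad U(0)=U_0=(u_0,b_0).
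\end{equation}
For divergence-free $U\in H^s$ and any $V\in H^1$, integration by parts gives
\begin{equation}\label{cancel}
\int B(U,V)\cdot V=0.
\end{equation}

We use two elementary facts:
\begin{equation}\label{elem}
\nm{\nabla u}{2}=\nm{w}{2},\qquad \nm{\nabla b}{\infty}^2\leq c\nm{b}{\infty}\nm{\nabla^2b}{\infty}.
\end{equation}
The first follows from $\nabla\cdot u=0$ by Plancherel's theorem. The second is Landau's inequality: Taylor's formula gives $|\partial_ib|\leq\frac2r\nm{b}{\infty}+\frac r2\nm{\partial_i^2b}{\infty}$, and one minimizes over $r>0$.

\begin{lemma}[cf.\ \cite{MB}]\label{local}
Let $U_0\in H^s$ be divergence-free. Then \eqref{abstract} has a unique maximal solution $U\in C([0,T^*);H^s)$, with $0<T^*\leq\infty$, and $L^{1/2}U\in L^2([0,T];H^s)$ for all $T<T^*$. If $T^*<\infty$, then $\nm{U(t)}{H^3}$ is unbounded on $[0,T^*)$.
\end{lemma}

Since $s\geq1+2\beta$, the equation shows that this solution lies in $C^1([0,T^*);H^1)$.

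\begin{lemma}[cf.\ \cite{BKM}]\label{log}
If $u\in H^3$ is divergence-free and has vorticity $w$, then
\[
\nm{\nabla u}{\infty}\leq c\big(1+\nm{u}{2}+\nm{w}{\infty}\log(e+\nm{u}{H^3})\big).
\]
\end{lemma}

The last lemma is needed only for Theorem \ref{second}. Write $[f]_\theta=\sup_{x\neq y}|f(x)-f(y)|/|x-y|^\theta$.

\begin{lemma}\label{holder}
For $u$ as in Lemma \ref{log} and $\theta\in(0,1)$,
\[
\nm{u}{\infty}^2\leq c\nm{u}{2}\nm{w}{\infty},\qquad [u]_\theta\leq c(\theta)(\nm{u}{2}+\nm{w}{\infty}).
\]
\end{lemma}

\section{Proof of Theorem \ref{main}}

Let $U=(u,b)$ be the solution given by Lemma \ref{local}. It suffices to show that $T^*=\infty$, so suppose that $T^*<\infty$. In this section and the next, constants may depend on the parameters, the data and $T^*$, but not on $t\in[0,T^*)$.

By \eqref{cancel} we have the energy identity $\nm{U(t)}{2}^2+2\int_0^t\nm{L^{1/2}U}{2}^2d\tau=\nm{U_0}{2}^2$. Since $H^\beta\subset L^\infty$ for $\beta>1$, it implies
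\begin{equation}\label{energy}
\nm{u(t)}{2}+\nm{b(t)}{2}+\int_0^t\nm{b}{\infty}^2\,d\tau\leq c.
\end{equation}
The quantity we estimate is
\[
Y(t)=1+\int_0^t\nm{\nabla^2b}{\infty}^2\,d\tau,
\]
which is finite for $t<T^*$.

\begin{proposition}\label{key}
Let $\nu=0$ and $\beta>\frac32$. Then $Y(t)+\nm{w(t)}{\infty}\leq c$ on $[0,T^*)$.
\end{proposition}

\begin{proof}
The vorticity satisfies $\partial_tw+(u\cdot\nabla)w=(b\cdot\nabla)j$. Integrate along the flow of $u$, which preserves area, and use the Cauchy--Schwarz inequality and \eqref{energy}. For $q=2$ and $q=\infty$ this gives
\begin{equation}\label{vort}
\nm{w(t)}{q}\leq\nm{w(0)}{q}+c\int_0^t\nm{b}{q}\nm{\nabla^2b}{\infty}\,d\tau\leq cY(t)^{1/2}.
\end{equation}
The magnetic field is given by Duhamel's formula
\begin{equation}\label{duhamel}
b(t)=S(t)b_0+\int_0^tS(t-\tau)F(\tau)\,d\tau,
\end{equation}
where $S(t)=e^{-\eta t\Lambda^{2\beta}}$ and $F=(b\cdot\nabla)u-(u\cdot\nabla)b$. We have $\nm{\nabla^2S(t)b_0}{\infty}\leq c\nm{b_0}{H^s}$ and, by Cauchy--Schwarz in $\xi$,
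\begin{equation}\label{smooth}
\nm{\nabla^2S(t)F}{\infty}\leq c\int|\xi|^2e^{-\eta t|\xi|^{2\beta}}|\hat F(\xi)|\,d\xi\leq c\,t^{-\frac{3}{2\beta}}\nm{F}{2}.
\end{equation}
Because $\beta>\frac32$, the function $t^{-3/(2\beta)}$ is integrable on $(0,T^*)$. Young's inequality for convolutions in time therefore yields
\begin{equation}\label{young}
Y(t)\leq c+c_0\int_0^t\nm{F}{2}^2\,d\tau
\end{equation}
for some constant $c_0$. By \eqref{elem}, \eqref{energy}, \eqref{vort} and $Y\geq1$,
\[
c_0\nm{F}{2}^2\leq c\nm{b}{\infty}^2\nm{w}{2}^2+c\nm{u}{2}^2\nm{b}{\infty}\nm{\nabla^2b}{\infty}
\leq c\nm{b}{\infty}^2Y+\tfrac12\nm{\nabla^2b}{\infty}^2.
\]
The last term contributes at most $\frac12Y(t)$ to \eqref{young}, so
\begin{equation}\label{gronwall}
Y(t)\leq c+c\int_0^t\nm{b}{\infty}^2\,Y\,d\tau.
\end{equation}
Gronwall's inequality and \eqref{energy} bound $Y$, and then \eqref{vort} bounds $\nm{w}{\infty}$.
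\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We finish as in \cite{BKM}. Let $V$ be any third-order spatial derivative of $U$. By Leibniz' rule,
\begin{equation}\label{third}
\partial_tV+LV+PB(U,V)=PQ,\qquad |Q|\leq c\big(|\nabla U||\nabla^3U|+|\nabla^2U|^2\big).
\end{equation}
For scalar $f\in H^2$, the identity $\int(\partial_if)^4=-3\int f(\partial_if)^2\partial_i^2f$ gives $\nm{\partial_if}{4}^2\leq3\nm{f}{\infty}\nm{\partial_i^2f}{2}$. Applying this to the entries of $\nabla U$, we get $\nm{Q}{2}\leq c\nm{\nabla U}{\infty}\nm{\nabla^3U}{2}$.

Test \eqref{third} with $V$, using \eqref{cancel} and $L\geq0$.\footnote{To justify this for every $s>3$, first convolve \eqref{third} with a mollifier $\rho_\epsilon$. For divergence-free $a$, the commutator $\rho_\epsilon*(a\cdot\nabla f)-a\cdot\nabla(\rho_\epsilon*f)$ equals $\int\nabla\rho_\epsilon(y)\cdot(a(x-y)-a(x))f(x-y)\,dy$, whose $L^2$-norm is at most $c\nm{\nabla a}{\infty}\nm{f}{2}$. So $\rho_\epsilon*V$ solves the equation in \eqref{third} with a right side obeying the same $L^2$-bound. Test with $\rho_\epsilon*V$, integrate in time and let $\epsilon\to0$.}
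For $Z=e+\nm{\nabla^3U}{2}^2$ we obtain
\[
Z(t)\leq Z(0)+c\int_0^t\nm{\nabla U}{\infty}Z\,d\tau\leq Z(0)+c\int_0^t(1+\nm{\nabla b}{\infty})\,Z\log Z\,d\tau,
\]
where the second step uses Lemma \ref{log}, \eqref{energy} and the bound on $\nm{w}{\infty}$. If $\Phi(t)$ denotes the right side, then $(\log\log\Phi)'\leq c(1+\nm{\nabla b}{\infty})$. This is integrable on $(0,T^*)$ by \eqref{elem}, \eqref{energy} and the bound on $Y$. Hence $\nm{U}{H^3}$ is bounded on $[0,T^*)$, contrary to Lemma \ref{local}.
\end{proof}

\section{Proof of Theorem \ref{second}}

In Section 3 the hypotheses $\nu=0$ and $\beta>\frac32$ were used only in Proposition \ref{key}. We keep the notation of that section, suppose again that $T^*<\infty$, and extend the proposition.

\begin{proposition}\label{key2}
Let $\nu\geq0$, $\alpha\in(0,1)$ and $\beta>1$. Then $Y(t)+\nm{w(t)}{\infty}\leq c$ on $[0,T^*)$.
\end{proposition}

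\begin{proof}
The vorticity equation now has the extra term $\nu\Lambda^{2\alpha}w$ on the left. Test it with $w^{q-1}$, where $q\geq2$ is an even integer. By Plancherel's theorem there is $c_\alpha>0$ such that
\[
\int g\,\Lambda^{2\alpha}w=c_\alpha\iint\frac{(w(x)-w(y))(g(x)-g(y))}{|x-y|^{2+2\alpha}}\,dx\,dy\qquad(g\in H^1),
\]
and this is nonnegative for $g=w^{q-1}$. So \eqref{vort} holds for even $q$. Its constants are independent of $q$, since $\nm{f}{q}\leq\nm{f}{2}+\nm{f}{\infty}$, and hence it holds for $q=\infty$. Lemma \ref{holder} and \eqref{energy} then give
\begin{equation}\label{ubound}
\nm{u}{\infty}^2+[u]_\theta\leq cY^{1/2}.
\end{equation}
Here we fix $\theta\in(0,1)$ with $3-\theta<2\beta$, which is possible because $\beta>1$.

Next we replace \eqref{smooth}. Let $K_t$ be the convolution kernel of $S(t)$. The function $e^{-\eta|\xi|^{2\beta}}$ is $C^2$, and its derivatives up to order two decay rapidly. Thus the Fourier transform of $\nabla^3K_1$ lies in $H^2$; that is, $(1+|y|^2)\nabla^3K_1\in L^2$. As $\theta<1$, Cauchy--Schwarz gives $(1+|y|^\theta)\nabla^3K_1\in L^1$. Write $F_k=\sum_i\partial_iG_{ik}$ with $G_{ik}=b_iu_k-u_ib_k$. Since $\nabla^3K_t$ has integral zero, we may replace $G(x-y)$ by $G(x-y)-G(x)$ in the convolution. By scaling,
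\[
\nm{\nabla^2S(t)F}{\infty}\leq c\,[G]_\theta\int|y|^\theta|\nabla^3K_t(y)|\,dy\leq c\,t^{-\frac{3-\theta}{2\beta}}[G]_\theta.
\]
This power of $t$ is integrable on $(0,T^*)$, so \eqref{duhamel} gives \eqref{young} with $[G]_\theta$ in place of $\nm{F}{2}$.

Finally, $[b]_\theta\leq2\nm{b}{\infty}+\nm{\nabla b}{\infty}$. Hence, by \eqref{ubound}, \eqref{elem} and $Y\geq1$,
\begin{align*}
c_0[G]_\theta^2&\leq c\nm{b}{\infty}^2[u]_\theta^2+c\nm{u}{\infty}^2[b]_\theta^2\\
&\leq c\nm{b}{\infty}^2Y+cY^{1/2}\nm{b}{\infty}\nm{\nabla^2b}{\infty}
\leq c\nm{b}{\infty}^2Y+\tfrac12\nm{\nabla^2b}{\infty}^2.
\end{align*}
We arrive at \eqref{gronwall} and conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
The proof of Theorem \ref{main}, with Proposition \ref{key2} in place of Proposition \ref{key}, shows that $T^*=\infty$. The remaining assertions are part of Lemma \ref{local}.
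\end{proof}

\section{Appendix}

The arguments below are classical. We include them to make the note self-contained.

\subsection{Proof of Lemma \ref{local}}

We use Friedrichs' method. Let $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. For $1\leq R\leq\infty$, let $M_R$ be the multiplier with symbol $m(\xi)=\min\{\langle\xi\rangle,R\}^s$, so that $\nm{M_\infty U}{2}=\nm{U}{H^s}$. By the mean value theorem,
\[
|m(\xi)-m(\zeta)|\leq|\langle\xi\rangle^s-\langle\zeta\rangle^s|\leq c|\xi-\zeta|\big(\langle\xi-\zeta\rangle^{s-1}+\langle\zeta\rangle^{s-1}\big).
\]
So the Fourier transform of $M_RB(U,U)-B(U,M_RU)$ is bounded pointwise by $c\,(|\xi||\hat U|)*(\langle\xi\rangle^s|\hat U|)$. Moreover $\int|\xi||\hat U|\,d\xi\leq c\nm{U}{H^3}$. Young's inequality and \eqref{cancel} give, uniformly in $R$,
\begin{equation}\label{tame}
\Big|\int M_RB(U,U)\cdot M_RU\Big|\leq c\nm{U}{H^3}\nm{U}{H^s}^2
\end{equation}
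for every divergence-free $U\in H^s$ with $M_RU\in H^1$.

\emph{Existence and uniqueness.} Let $J_n$ be the projection onto the frequencies $|\xi|\leq n$. The problem
\[
\partial_tU_n+LU_n+J_nPB(U_n,U_n)=0,\qquad U_n(0)=J_nU_0,
\]
is a locally Lipschitz ordinary differential equation in $J_nPL^2$. By \eqref{tame} with $R=\infty$,
\[
\frac{d}{dt}\nm{U_n}{H^s}^2+2\nm{L^{1/2}U_n}{H^s}^2\leq c\nm{U_n}{H^s}^3.
\]
Hence there is $T_0>0$, depending only on an upper bound for $\nm{U_0}{H^s}$, such that $U_n$ is bounded in $C([0,T_0];H^s)$ and $L^{1/2}U_n$ is bounded in $L^2([0,T_0];H^s)$. In particular $B(U_n,U_n)$ is bounded in $H^1$, so $U_n$ solves the equation in \eqref{abstract} up to an error of $L^2$-norm at most $c/n$.

For $W=U_n-U_k$ we have $B(U_n,U_n)-B(U_k,U_k)=B(U_n,W)+B(W,U_k)$. Since $\nabla U_k$ is uniformly bounded, \eqref{cancel} yields
\[
\frac{d}{dt}\nm{W}{2}^2\leq c\nm{W}{2}^2+c(n^{-2}+k^{-2}).
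\]
Thus $U_n$ converges in $C([0,T_0];L^2)$, and by interpolation in $C([0,T_0];H^{s'})$ for all $s'<s$. The limit $U$ solves \eqref{abstract} and lies in $C^1([0,T_0];L^2)$. It is bounded and weakly continuous in $H^s$, and $L^{1/2}U\in L^2([0,T_0];H^s)$. The same difference estimate, without the error terms, proves uniqueness.

\emph{Continuity and continuation.} Test \eqref{abstract} with $M_R^2U$ for finite $R$, integrate over $[t_1,t_2]\subset[0,T_0]$ and use \eqref{tame}. Letting $R\to\infty$, we obtain by monotone convergence
\[
\Big|\nm{U(t_2)}{H^s}^2-\nm{U(t_1)}{H^s}^2+2\int_{t_1}^{t_2}\nm{L^{1/2}U}{H^s}^2\,d\tau\Big|\leq c\int_{t_1}^{t_2}\nm{U}{H^3}\nm{U}{H^s}^2\,d\tau.
\]
So $\nm{U(t)}{H^s}$ is continuous, and weak continuity gives $U\in C([0,T_0];H^s)$. By uniqueness there is a maximal solution, and the last inequality holds throughout its interval $[0,T^*)$. If $T^*<\infty$ and $\nm{U}{H^3}$ is bounded, then $\nm{U}{H^s}$ is bounded by Gronwall's inequality. Restarting at a time close to $T^*$ then extends the solution beyond $T^*$, a contradiction. \qed

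\subsection{Proof of Lemmas \ref{log} and \ref{holder}}

Since $\Delta u=\nabla^\perp w$, where $\nabla^\perp=(-\partial_2,\partial_1)$, we have for every $r>0$
\begin{equation}\label{heat}
u=e^{r\Delta}u-\int_0^r\nabla^\perp e^{\tau\Delta}w\,d\tau.
\end{equation}
H\"older's inequality, applied to the Gaussian kernel, gives
\[
\nm{\nabla^ke^{\tau\Delta}f}{\infty}\leq c\,\tau^{-\frac k2-\frac1p}\nm{f}{p}\qquad(k=0,1,2;\ p=2,\infty).
\]

Take $r=1$ in \eqref{heat} and differentiate. For $0<\delta<1$ we get
\[
\nm{\nabla u}{\infty}\leq c\nm{u}{2}+c\int_0^\delta\tau^{-1/2}\nm{\nabla^2w}{2}\,d\tau+c\int_\delta^1\tau^{-1}\nm{w}{\infty}\,d\tau.
\]
The choice $\delta=(e+\nm{u}{H^3})^{-2}$ proves Lemma \ref{log}.

Formula \eqref{heat} also gives $\nm{u}{\infty}\leq cr^{-1/2}\nm{u}{2}+cr^{1/2}\nm{w}{\infty}$. Minimizing over $r$ proves the first inequality of Lemma \ref{holder}. For the second, take $r=1$ and use $[f]_\theta\leq2\nm{f}{\infty}^{1-\theta}\nm{\nabla f}{\infty}^\theta$ to obtain
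\[
[u]_\theta\leq c\nm{u}{2}+c\nm{w}{\infty}\int_0^1\tau^{-\frac{1+\theta}{2}}\,d\tau.
\]
The integral is finite because $\theta<1$. \qed

\begin{thebibliography}{99}

\bibitem{Ag} L. Ag\'elas, \emph{Global regularity for logarithmically critical 2D MHD equations with zero viscosity}, Monatsh. Math. \textbf{181} (2016), 245--266.

\bibitem{BKM} J. T. Beale, T. Kato and A. Majda, \emph{Remarks on the breakdown of smooth solutions for the 3-D Euler equations}, Comm. Math. Phys. \textbf{94} (1984), 61--66.

\bibitem{CKS} R. E. Caflisch, I. Klapper and G. Steele, \emph{Remarks on singularities, dimension and energy dissipation for ideal hydrodynamics and MHD}, Comm. Math. Phys. \textbf{184} (1997), 443--455.

\bibitem{CW} C. Cao and J. Wu, \emph{Global regularity for the 2D MHD equations with mixed partial dissipation and magnetic diffusion}, Adv. Math. \textbf{226} (2011), 1803--1822.

\bibitem{CWY} C. Cao, J. Wu and B. Yuan, \emph{The 2D incompressible magnetohydrodynamics equations with only magnetic diffusion}, SIAM J. Math. Anal. \textbf{46} (2014), 588--602.

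\bibitem{DLW} B.-Q. Dong, J. Li and J. Wu, \emph{Global regularity for the 2D MHD equations with partial hyperresistivity}, arXiv:1709.09074.

\bibitem{Fan} J. Fan, H. Malaikah, S. Monaquel, G. Nakamura and Y. Zhou, \emph{Global Cauchy problem of 2D generalized MHD equations}, Monatsh. Math. \textbf{175} (2014), 127--131.

\bibitem{JZ1} Q. Jiu and J. Zhao, \emph{A remark on global regularity of 2D generalized magnetohydrodynamic equations}, arXiv:1306.2823.

\bibitem{JZ2} Q. Jiu and J. Zhao, \emph{Global regularity of 2D generalized MHD equations with magnetic diffusion}, arXiv:1309.5819.

\bibitem{LZ} Z. Lei and Y. Zhou, \emph{BKM's criterion and global weak solutions for magnetohydrodynamics with zero viscosity}, arXiv:0901.2683.

\bibitem{MB} A. J. Majda and A. L. Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002, Chapter 3.

\bibitem{TYZ} C. V. Tran, X. Yu and Z. Zhai, \emph{On global regularity of 2D generalized magnetohydrodynamic equations}, arXiv:1302.6633.

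\bibitem{Ya} K. Yamazaki, \emph{Remarks on the global regularity of two-dimensional magnetohydrodynamics system with zero dissipation}, arXiv preprint, June 2013.

\bibitem{Ye} Z. Ye, \emph{Remark on the global regularity of 2D MHD equations with almost Laplacian magnetic diffusion}, arXiv:2205.00688.

\bibitem{YB} B. Yuan and L. Bai, \emph{Remarks on global regularity of 2D generalized MHD equations}, arXiv:1306.2190.

\end{thebibliography}

\end{document}
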